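\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\def\eps{\epsilon}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\dist{\mathrm{dist}}
\def\Ball{\mathsf{B}}
\def\Re{\mathrm{Re}\,}

\title{Toom's stability criterion on groups and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toom (1980) proved that a monotone two-state cellular automaton on $\Z^d$ which erases all finite islands is stable under small noise. We show that on a finitely generated group which is linear, elementary amenable or left-orderable, or which contains a non-abelian free group, this implication holds if and only if the commutator subgroup is finite. We also show that it fails for ordinary majority voting on a suitable Cayley graph, and that it holds for all isotropic rules on regular trees.
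\end{abstract}

\section{Introduction}

\subsection{Eroders under noise}
A configuration on a countable set $V$ is a subset $A\subset V$, whose elements are called occupied. A \textbf{rule} is a map $\Phi$ on configurations that is monotone and local. That is, $A\subset A'$ implies $\Phi(A)\subset\Phi(A')$, and whether $v\in\Phi(A)$ is determined by the restriction of $A$ to a finite set depending only on $v$. When $V$ is a group $G$, a \textbf{rule on $G$} must also satisfy $\Phi(gA)=g\Phi(A)$ for all $g\in G$. A rule is an \textbf{eroder} if, for each finite $A$, we have $\Phi^n(A)=\emptyset$ for all large $n$.

Fix $\eps\in(0,1)$. Let $E_1,E_2,\ldots$ be random subsets of $V$ for which the events $\{v\in E_n\}$, called \textbf{faults}, are independent and have probability $\eps$. The noisy process is
\begin{equation}\label{eq:process}
A_0=\emptyset,\qquad A_n=\Phi(A_{n-1})\cup E_n .
\end{equation}
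By monotonicity, this is the worst case for an adversary who controls the faulty sites. The rule is \textbf{stable} if $\sup_{v,n}\P(v\in A_n)\to0$ as $\eps\to0$. It is \textbf{completely unstable} if $\P(v\in A_n)\to1$ as $n\to\infty$, for every $v$ and every $\eps>0$.

Toom's stability theorem \cite[Theorem 5]{To80} says that a rule on $\Z^d$ is stable if and only if it is an eroder. One direction holds on every group, by a standard argument. If $A$ is finite and $g_k\in\Phi^k(A)$ for all $k$, then each of the independent events $\{g_k^{-1}A\subset E_{n-k}\}$, $0\le k<n$, puts the identity in $A_n$. So a rule which is not an eroder is completely unstable.

This paper asks on which groups the other direction holds. Swart, Szab\'o and Toninelli \cite{SST25} formulate the stability problem over general countable groups, and point out that even deterministic rules are much less well understood there than on the integer lattice. To our knowledge, no unstable two-state eroder was known on any group.

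\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group which is elementary amenable, or is left-orderable, or contains a free group of rank two.
\begin{enumerate}[(1)]
\item If the commutator subgroup $[G,G]$ is finite, then every eroder on $G$ is stable.
\item If $[G,G]$ is infinite, then there is a completely unstable eroder on $G$ in which each site reads at most five sites.
\end{enumerate}
\end{thm}

By the Tits alternative \cite{Ti72}, the theorem applies to all finitely generated linear groups, over any field. It also applies to all finitely generated virtually solvable groups and to all hyperbolic groups. Toom's criterion thus fails on free groups of rank at least two, on the Heisenberg group and on the lamplighter group. It even fails on the infinite dihedral group, which shares a Cayley graph with $\Z$. Our examples need an element of infinite order, and we do not know the answer for infinite finitely generated torsion groups.

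\subsection{Related works}
Three lines of work are closest to the present one.
\begin{enumerate}[i]
\item Sufficient conditions for stability.

Toom's contour argument was simplified in \cite{BS88,Ga21}, and a proof by renormalization was given in \cite{BG91}. In \cite{SST22,SST25} the contour method is developed for general space-time sets and for random rules. On $\Z^d$, a separate convexity argument shows that every eroder meets the hypothesis of the contour method. Theorem~\ref{thm:main} shows that this step has no analogue on most familiar groups.

\item Automata with more than two states.

Toom \cite{To76} found a monotone three-state eroder on $\Z$ which is not stable. G\'acs and T\"orm\"a \cite{GT18} characterized the stable eroders on $\Z$ for every linearly ordered finite state set. The instability mechanism in Section~\ref{sec:unstable} is that of Toom's example, as explained in \cite[Section 3]{GT18}. What is new here is that non-commutativity lets a two-state eroder use it.

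\item Majority voting on graphs.

McCann and Pippenger \cite{MP12} determined the regular two-dimensional tessellations on which majority voting is stable. These include all regular trees of degree at least three, and their negative cases come from self-sustaining islands. Bramson and Gray \cite{BG21} constructed uncountably many equilibria for the continuous-time noisy majority vote on regular trees of degree at least five.
\end{enumerate}

\subsection{A word on proof strategy for Theorem \ref{thm:main}}
Given $s,t\in G$, view the sites $t^k$ and $t^ks$ as the two rails of a ladder. We use a rule under which an occupied segment of the first rail is eaten from one end. The segment also carries the particles of the second rail towards that end, where they halt the erosion. Without noise the supply of such particles runs out. With noise, a segment much longer than $1/\eps$ collects new ones all the time, and so it can survive and grow. This works in any group.

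The difficulty is erosion. A two-state invariant rule cannot mark a site as belonging to one rail or the other. Every site therefore plays both roles, and different ladders feed each other. In $\Z^d$ they must keep some finite island alive, by Toom's theorem. We give three forms of non-commutativity, each of which makes this feeding stop. We then show that one of them is present in every group covered by part (2).

\subsection{The extension to graphs}
The rules in Theorem~\ref{thm:main}(2) are neither isotropic nor symmetric in the two states. Our next result shows that the criterion can fail for a rule with both symmetries. On a graph with odd degrees, the \textbf{majority rule} puts $v$ in $\Phi(A)$ when more than half of the neighbors of $v$ lie in $A$.

\begin{thm}\label{thm:majority}
There is a connected Cayley graph of degree $149$, of a virtually free group, on which the majority rule is an eroder and is completely unstable. In fact, for every $\eps>0$, almost surely each vertex belongs to $A_n$ for all large $n$.
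\end{thm}

This concerns the faults in \eqref{eq:process}; we make no claim about unbiased noise. On a regular tree, in contrast, isotropy restores Toom's criterion for rules of any range. We write $\Ball(v,r)$ for the ball of radius $r$ about $v$.

\begin{thm}\label{thm:tree}
Let $\Phi$ be a rule on the regular tree $\mathbb T_d$, $d\ge2$, which commutes with all automorphisms. Let $r\ge1$ be such that whether $v\in\Phi(A)$ depends only on $A\cap\Ball(v,r)$. The following are equivalent:
\begin{enumerate}[(1)]
\item $\Phi$ is an eroder;
\item $\Phi$ is stable;
\item $v\notin\Phi(\Ball(z,r))$ whenever $\dist(v,z)=r$.
\end{enumerate}
If they hold, then $\P(v\in A_n)\le4\eps$ for all $v$, all $n$ and all $\eps\le\frac12\big(6|\Ball(v,2r)|\big)^{-(2r+1)}$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}: the ladder rule}
This section proves Theorem~\ref{thm:main} from three erosion lemmas and one lemma of group theory. Those are proved in Sections~\ref{sec:erosion} and~\ref{sec:ingredients}.

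\subsection{Notations}
The identity of a group is denoted by $e$. A left order is a total order for which $x<y$ implies $gx<gy$. A left-orderable group is torsion-free.

We twice use the following consequence of the ergodicity of the shift, which we call the \textbf{restart principle}. If $\xi_1,\xi_2,\ldots$ are i.i.d.\ and $\P((\xi_n)_{n\ge1}\in\mathcal G)>0$, then almost surely $(\xi_{m+n})_{n\ge1}\in\mathcal G$ for some $m\ge0$.

\begin{defi}\label{def:ladder}
A triple $(s,t,u)$ in $G$ is \textbf{admissible} if $t$ has infinite order, $s\notin\langle t\rangle$ and $tu=ut$. Its \textbf{ladder rule} maps $A$ to the set of all sites produced from some $x\in A$ as follows.
\begin{enumerate}
\item[(R1)] If $xt\in A$, then $xu$ is produced.
\item[(R2)] If $xs\in A$, then $xu$ is produced.
\item[(R3)] If $xt^{-1}s\in A$, then $xus$ is produced.
\end{enumerate}
\end{defi}

This is a rule on $G$ in which each site reads at most five sites. It acts separately on the left cosets of any subgroup containing $s,t,u$. Hence it suffices to check erosion for finite subsets of such a subgroup.

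\subsection{The case of a finite commutator subgroup}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $M$ be the preimage in $G$ of the torsion subgroup of $G/[G,G]$. It is finite, and it is the kernel of a surjection $\pi:G\to\Z^d$ for some $d\ge0$. Let $\Phi$ be an eroder on $G$. For $B\subset\Z^d$, the set $\pi^{-1}(B)$ is invariant under left multiplication by $M$, and hence so is its image under $\Phi$. Therefore
\[
\Phi(\pi^{-1}(B))=\pi^{-1}(\bar\Phi(B))
\]
defines a rule $\bar\Phi$ on $\Z^d$. It is an eroder because $M$ is finite.

Let $\bar A_0=\emptyset$ and $\bar A_n=\bar\Phi(\bar A_{n-1})\cup\pi(E_n)$. By induction, $A_n\subset\pi^{-1}(\bar A_n)$. The process $\bar A_n$ is the noisy process of $\bar\Phi$ with fault probability $1-(1-\eps)^{|M|}$, so Toom's theorem gives stability. When $d=0$, the eroder $\bar\Phi$ is identically empty and the conclusion is immediate.
\end{proof}

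\subsection{Instability of the ladder rule}\label{sec:unstable}
\begin{prop}\label{prop:unstable}
The ladder rule of any admissible triple is completely unstable.
\end{prop}
\begin{proof}
Let $\alpha_k(n)$ and $\beta_k(n)$ be the indicators of $u^nt^k\in A_n$ and $u^nt^ks\in A_n$. Applying Definition~\ref{def:ladder} at $x=u^nt^k$ gives
\begin{equation}\label{eq:rails}
\alpha_k(n+1)\ge\alpha_k(n)\max\{\alpha_{k+1}(n),\beta_k(n)\},\qquad
\beta_k(n+1)\ge\alpha_k(n)\beta_{k-1}(n).
\end{equation}
Say that $(k,n)$ has an $\alpha$-fault if $u^nt^k\in E_n$, and a $\beta$-fault if $u^nt^ks\in E_n$. Such a fault forces the corresponding indicator to be $1$. By admissibility, the sites $u^nt^k$ and $u^nt^ks$ with $k\in\Z$ are distinct for each $n$, so all these faults are independent.

For $j\ge0$ put $I_j=\{j^2+1,\ldots,(j+1)^2\}$. Let $\mathcal G_j$ be the event that both of the following hold.
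\begin{enumerate}[(a)]
\item For some $\tau_j\in I_j$, the point $(j,\tau_j)$ has both an $\alpha$-fault and a $\beta$-fault.
\item For every $n\in I_j\cup I_{j+1}$, one of the points $(k,n-j+k)$ with $0\le k\le j$ has a $\beta$-fault.
\end{enumerate}
All times in (b) are at least $j^2+1-j\ge1$. Each $\mathcal G_j$ is increasing and has positive probability, and
\[
1-\P(\mathcal G_j)\le(1-\eps^2)^{2j+1}+(4j+4)(1-\eps)^{j+1}.
\]
The right-hand side is summable. By the Harris inequality, $\mathcal G=\bigcap_j\mathcal G_j$ has positive probability.

On $\mathcal G$ we have $1=\tau_0<\tau_1<\cdots$, and we claim that
\begin{equation}\label{eq:claim}
\alpha_j(n)=1\quad\text{whenever }n\ge\tau_j .
\end{equation}
Suppose this holds up to time $n\ge0$, and let $\tau_j\le n+1$. If $\tau_j=n+1$, then (a) gives $\alpha_j(n+1)=1$. If $\tau_{j+1}\le n$, then $\alpha_j(n)=\alpha_{j+1}(n)=1$, and \eqref{eq:rails} gives the same conclusion.

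In the remaining case $\tau_j\le n<\tau_{j+1}$, so that $n\in I_j\cup I_{j+1}$. Put $n_k=n-j+k$ for $0\le k\le j$. Since the $\tau_k$ are strictly increasing integers, $n_k\ge\tau_k$. By (b), $\beta_k(n_k)=1$ for some $k\le j$. Moreover, for $1\le k\le j$, the equality $\beta_{k-1}(n_{k-1})=1$ implies $\beta_k(n_k)=1$. Indeed, if $n_k=\tau_k$ there is a $\beta$-fault at $(k,n_k)$. Otherwise $\alpha_k(n_k-1)=1$ by the induction hypothesis, and \eqref{eq:rails} applies. Hence $\beta_j(n)=1$, and so $\alpha_j(n+1)=1$. This proves \eqref{eq:claim}.

The argument used only \eqref{eq:rails} and the faults, so it can be started at any time. By the restart principle, almost surely $\alpha_0(n)=1$ for all large $n$. Left invariance now gives $\P(v\in A_n)=\P(u^n\in A_n)\to1$ for every $v\in G$.
\end{proof}

\subsection{The case of an infinite commutator subgroup}
It remains to find an admissible triple whose ladder rule is an eroder. We call such a triple \textbf{eroding}. The next three lemmas hold for any countable group $G$.

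\begin{lem}\label{lem:order}
If $G$ has a non-abelian left-orderable subgroup, then it has an eroding triple.
\end{lem}

\begin{lem}\label{lem:compress}
If $t^{-1}Kt\subsetneq K$ for some subgroup $K\le G$ and some $t\in G$, then $G$ has an eroding triple.
\end{lem}

\begin{lem}\label{lem:crystal}
If $G$ has a normal subgroup $N\cong\Z^d$ of finite index which is not central, then $G$ has an eroding triple.
\end{lem}

Among elementary amenable groups these three cases are exhaustive.

\begin{lem}\label{lem:trichotomy}
A finitely generated elementary amenable group with infinite commutator subgroup satisfies the hypothesis of Lemma~\ref{lem:order}, \ref{lem:compress} or~\ref{lem:crystal}.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose that $[G,G]$ is infinite. If $G$ is left-orderable, Lemma~\ref{lem:order} applies to $G$ itself. It also applies if $G$ contains a free group of rank two, because free groups are left-orderable. If $G$ is elementary amenable, we use Lemma~\ref{lem:trichotomy}. In each case there is an eroding triple, and its ladder rule is completely unstable by Proposition~\ref{prop:unstable}.
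\end{proof}

\section{Proof of Lemmas \ref{lem:order}, \ref{lem:compress} and \ref{lem:crystal}}\label{sec:erosion}
Throughout this section $\Phi$ is a ladder rule, $B_0$ is a nonempty finite set and $B_n=\Phi^n(B_0)$. Since $t$ has infinite order, every nonempty finite set $B$ contains some $x$ with $xt\notin B$. So $|B_{n+1}|<|B_n|$ whenever $B_n\ne\emptyset$ and neither (R2) nor (R3) applies to $B_n$. Consequently,
\begin{equation}\label{eq:onlyR1}
\text{if (R2) and (R3) apply at only finitely many times, then $B_n=\emptyset$ for large $n$.}
\end{equation}

\subsection{Proof of Lemma \ref{lem:order}}
We need the following fact, which is proved in Section~\ref{sec:ingredients}.

\begin{lem}\label{lem:pair}
Every non-abelian left-orderable group contains elements $s,t$ such that, in some left order on $\langle s,t\rangle$, the three elements $s$, $t$ and $s^{-1}t^{-1}s$ are greater than $e$.
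\end{lem}

Take these $s,t$ and put $u=e$. Since $s^{-1}ts<e<t$, the elements $s$ and $t$ do not commute, so the triple is admissible. We may assume that $B_0\subset L=\langle s,t\rangle$.

For every $x\in L$ we have $x<xt$, $x<xs$ and $xs<xt^{-1}s$. Thus each produced site is smaller than some site used to produce it, and $\max B_n$ strictly decreases as long as $B_n\neq\emptyset$. It therefore suffices to show that $U=\bigcup_nB_n$ is finite. Note that
\begin{equation}\label{eq:U}
U\subset\{as^k:\ a\in B_0,\ k\ge0,\ as^k\le\max B_0\}.
\end{equation}

Suppose that $U$ is infinite. Only (R3) can produce a site that was not already occupied, so infinitely many $x\in U$ satisfy $xt^{-1}s\in U$. By the pigeonhole principle, there are $a,a'\in B_0$ and integers $k_1\ne k_2$ and $l_1,l_2$ such that
\[
as^{k_i}t^{-1}s=a's^{l_i}\qquad(i=1,2).
\]
Multiplying the inverse of the first equation by the second gives $ts^mt^{-1}=s^{m'}$, where $m=k_2-k_1\ne0$ and $m'=l_2-l_1$. As $s$ has infinite order, $m'\ne0$.

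Let $I$ be the convex hull of $\langle s\rangle$ in $(L,<)$, that is, the set of elements lying weakly between two powers of $s$. Clearly $sI=I$. The set $I$ is also the convex hull of $\langle s^m\rangle$, so $tI$ is the convex hull of the elements $ts^{mk}=s^{m'k}t$ with $k\in\Z$. We have $e<t<ts<s$, the last inequality being equivalent to $e<s^{-1}t^{-1}s$. Hence $s^{m'k}<s^{m'k}t<s^{m'k+1}$ for all $k$, and so $tI=I$. Since $e\in I$, it follows that $I=L$.

Every element of $L$ is therefore smaller than some power of $s$. Applying this to $a^{-1}\max B_0$ for each $a\in B_0$ shows that the right-hand side of \eqref{eq:U} is finite. This is a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:compress}}
The subgroups $K_j=t^jKt^{-j}$, $j\in\Z$, are strictly increasing, and $t$ normalizes their union $K_\infty$. If $t^m\in K_j$, then $K_{j+m}=K_j$ and so $m=0$. Hence each element of $L=\langle t,K\rangle$ is uniquely of the form $x=t^nk$ with $n\in\Z$ and $k\in K_\infty$. We call $n$ the \textbf{height} of $x$, and we put
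\[
\nu(x)=\inf\{j:k\in K_j\}\in\Z\cup\{-\infty\}.
\]
Choose $s\in K_0\setminus K_{-1}$ and let $u=t^2$. The triple is admissible, and we may assume that $B_0\subset L$. Because the $K_j$ are nested subgroups,
\begin{equation}\label{eq:nu}
\nu(xt)=\nu(x)-1,\qquad \nu(xs)\le\max\{\nu(x),0\}\ \text{ with equality if }\nu(x)\ne0 .
\end{equation}

A site produced from $x$ has $\nu\le\max\{\nu(x)-2,0\}$. So after finitely many steps all occupied sites have $\nu\le0$, and this persists. From then on, (R1) and (R2) produce only sites with $\nu\le-2$, while (R3) produces only sites with $\nu=0$. Thus there is $n_0$ such that for $n\ge n_0$, every site of $B_n$ has $\nu\le-2$ or $\nu=0$. Let $Z_n=\{x\in B_n:\nu(x)=0\}$.

Let $n\ge n_0$, and suppose that (R3) applies at $x\in B_n$, so that $y=xt^{-1}s\in B_n$. If $\nu(x)=0$, then \eqref{eq:nu} gives $\nu(y)=1$, which is impossible. So $\nu(x)\le-2$, and \eqref{eq:nu} gives $y\in Z_n$. The height of the produced site $xus$ exceeds that of $y$ by $3$.

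Every site of $Z_{n+1}$ is produced in this way. Hence $Z_n=\emptyset$ implies $Z_{n+1}=\emptyset$, and otherwise the least height in $Z_n$ grows by at least $3$ per step. The greatest height in $B_n$ grows by at most $2$ per step. Therefore $Z_n=\emptyset$ for all large $n$. At such times (R3) does not apply. Neither does (R2), because $\nu(xs)=0$ for every $x\in B_n$. We conclude by \eqref{eq:onlyR1}. \qed

\subsection{Proof of Lemma \ref{lem:crystal}}
Some $s_0\in G$ acts nontrivially on $N$ by $w\mapsto s_0^{-1}ws_0$, and this automorphism has finite order. The induced linear map on $\mathrm{Hom}(N,\mathbb C)$ is diagonalizable and is not the identity. So it has an eigenvector $\chi$ whose eigenvalue is a root of unity $\zeta_0\ne1$. The distinct powers of $\zeta_0$ sum to zero, so one of them, say $\zeta$, has negative real part. Let $s$ be the corresponding power of $s_0$, and let $c=-\Re\zeta\in(0,1]$. Then
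\[
\chi(s^{-1}ws)=\zeta\chi(w)\qquad(w\in N),
\]
and in particular $s\notin N$. After rescaling $\chi$, choose $v\in N$ with $\chi(v)=1$. Put $t=v^2$ and $u=v^{-1}$. This triple is admissible.

A site produced by (R1) or (R2) is an occupied site times $v^{-1}$. A site produced by (R3) is an occupied site times $s^{-1}vs$, because $xus=(xt^{-1}s)(s^{-1}vs)$. So every site of $B_n$ has the form $aw$, where $a\in B_0$, $w\in N$, and $\chi(w)=-i+\zeta j$ for some $i,j\ge0$ with $i+j=n$. Such a $w$ satisfies
\begin{equation}\label{eq:drift}
\Re\chi(w)=-i-cj\le-cn,\qquad \Re\chi(sws^{-1})=\Re\big(\zeta^{-1}\chi(w)\big)=ci+j\ge cn .
\end{equation}

Suppose that (R2) or (R3) applies to $B_n$. Then $awt^{-\delta}s=a'w'$ for two sites $aw,a'w'$ of this form and some $\delta\in\{0,1\}$. Rearranging gives
\[
a^{-1}a's^{-1}=w\,t^{-\delta}\,(sw's^{-1})^{-1}\in N .
\]
By \eqref{eq:drift}, $\Re\chi(a^{-1}a's^{-1})\le-2cn$. There are only finitely many pairs $(a,a')$, so $n$ is bounded. We conclude by \eqref{eq:onlyR1}. \qed

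\section{Proof of Theorem \ref{thm:majority}: paths that lengthen}
For the majority rule we use a different mechanism. An occupied path is eaten at one end, while faults lengthen it everywhere by inserting detours. We first analyze this on a directed graph, and then build it into an undirected Cayley graph.

\subsection{A directed model}
Let $\F_2$ be the free group on $s,t$. Put $t'=s^{-2}t^{-1}s$ and $S=\{s,t,t'\}$, so that
\begin{equation}\label{eq:detour}
s=t\,s\,s\,t'.
\end{equation}
Draw an arc $g\to g\sigma$ for each $g\in\F_2$ and $\sigma\in S$, and call it an $s$-arc if $\sigma=s$. Let $\F_2$ act on $\mathbb R$ by the increasing maps $s(x)=x+1$ and $t(x)=(x+1)/4$, and put $h(g)=g(0)$. Since $s(0)=1$, $t(0)=1/4$ and $t'(0)=1$ are positive, $h$ strictly increases along arcs.

\begin{lem}\label{lem:paths}
Let $E'_1,E'_2,\ldots\subset\F_2$ be such that the events $\{g\in E'_n\}$ are independent and have probability $p>0$. Suppose that random sets $Y_n\subset\F_2$ satisfy
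\begin{equation}\label{eq:Y}
Y_n\supset\{g\in Y_{n-1}:gS\cap Y_{n-1}\neq\emptyset\}\cup E'_n\qquad(n\ge1).
\end{equation}
Then almost surely each $g\in\F_2$ belongs to $Y_n$ for all large $n$.
\end{lem}
\begin{proof}
By translation it suffices to treat $g=e$. We construct directed paths $\gamma_n\subset Y_n$ starting at $e$, where $\gamma_n$ is determined by $E'_1,\ldots,E'_n$ and has at least $n+2$ $s$-arcs. With probability $p^4$, the path $\gamma_1=(e,s,s^2,s^3)$ lies in $E_1'$.

Given $\gamma_n$, delete its last vertex. By \eqref{eq:Y} the remaining path lies in $Y_{n+1}$, and it has at least $n+1$ $s$-arcs. For each remaining $s$-arc $g\to gs$ with $gt,gts,gts^2\in E'_{n+1}$, use \eqref{eq:detour} to replace it by
\[
g\to gt\to gts\to gts^2\to gs .
\]
Each replacement adds one $s$-arc. Call the result $\gamma_{n+1}$. The step succeeds if at least two replacements are made.

The values of $h$ at $gt,gts,gts^2$ lie strictly between $h(g)$ and $h(gs)$, so different arcs of the path involve disjoint triples. Given the past, the step therefore succeeds with probability at least $\P(\mathrm{Bin}(n+1,p^3)\ge2)$. These numbers are positive, and their differences from $1$ are summable. Hence all steps succeed with positive probability. The construction can be started at any time, so the restart principle completes the proof.
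\end{proof}

\subsection{Construction of the graph}
Define a graph $H$ on $\F_2\times\{1,\ldots,9\}$, and call $\{g\}\times\{1,\ldots,9\}$ the \textbf{block} of $g$. Within each block, join all pairs except $(g,1),(g,2)$. For each arc $g\to g\sigma$, also join $(g,1)$ to $(g\sigma,3)$ and $(g,2)$ to $(g\sigma,4)$. The graph $H$ is connected, and $\F_2$ acts on it by left multiplication. The nine degrees in a block are $10,10,11,11,8,8,8,8,8$, and they sum to $82$.

\begin{lem}\label{lem:H}
Let $C$ be a finite set of vertices of $H$ and let $z$ be a vertex. If each vertex of $C\setminus\{z\}$ has at least $8$ neighbors in $C$, then $C\subset\{z\}$.
\end{lem}
\begin{proof}
A vertex has at most three neighbors outside its block. So a block that meets $C\setminus\{z\}$ contains at least six vertices of $C$. One of these is a vertex $(g,i)\ne z$ with $i\ge5$. It has degree $8$, so the entire block lies in $C$. Call such a block full.

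Suppose that a full block exists, and choose one with $h(g)$ maximal. Let $i\in\{1,2\}$. If $(g,i)\neq z$, then $(g,i)$ has a neighbor $(g\sigma,i+2)$ in $C$, because it has only seven neighbors in its block. The block of $g\sigma$ is not full, so this neighbor is $z$. In either case the second coordinate of $z$ lies in $\{i,i+2\}$. This cannot hold for both $i=1$ and $i=2$.
\end{proof}

We now glue copies of $H$ so that every vertex plays all nine roles. Let $\F_{11}$ be the free group on $s,t,c_1,\ldots,c_9$. For $f\in\F_{11}$, the injection $(g,i)\mapsto fgc_i$ places a \textbf{copy} of $H$ on $\F_{11}$. This copy depends only on the coset $fF$, where $F=\F_2$, and we index copies by these cosets. Let $X$ be the union of all copies. Two vertices $x,y$ are adjacent in $X$ exactly when $x^{-1}y$ belongs to
\[
\Sigma=\{c_i^{-1}gc_j:\ (e,i)\text{ is adjacent to }(g,j)\text{ in }H\}.
\]
By uniqueness of reduced words, $\Sigma$ consists of $82$ distinct nontrivial elements. It is closed under inversion.

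\begin{lem}\label{lem:X}
Every nonempty finite set $C$ of vertices of $X$ contains a vertex with fewer than $8$ neighbors in $C$.
\end{lem}
\begin{proof}
We first show that the bipartite incidence graph between vertices and copies is a forest. Suppose that $x_0,Q_1,x_1,\ldots,Q_k,x_k=x_0$ is a cycle in it. Let $i_r$ and $j_r$ be the second coordinates of $x_{r-1}$ and $x_r$ as vertices of the copy $Q_r$. Then
\[
x_{r-1}^{-1}x_r=c_{i_r}^{-1}g_rc_{j_r}\neq e\quad\text{for some }g_r\in\F_2 .
\]
For $r<k$, the copies $Q_r$ and $Q_{r+1}$ are indexed by $x_rc_{j_r}^{-1}\F_2$ and $x_rc_{i_{r+1}}^{-1}\F_2$. They are distinct, so $j_r\ne i_{r+1}$. Thus no cancellation occurs between consecutive factors $c_{i_r}^{-1}g_rc_{j_r}$. Their product is nontrivial, which contradicts $x_k=x_0$.

Now suppose that every vertex of $C$ has at least $8$ neighbors in $C$. Call a copy busy if it contains at least two vertices of $C$. Busy copies exist. There are finitely many, because two vertices share at most one copy. Consider the finite subforest spanned by the busy copies and by those vertices of $C$ that lie in at least two busy copies. It has a node of degree at most one, which must be a copy $Q$.

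With at most one exception, a vertex of $C\cap Q$ lies in no other busy copy. All edges joining such a vertex to $C$ are edges of $Q$. Lemma~\ref{lem:H} gives $|C\cap Q|\le1$, although $Q$ is busy.
\end{proof}

Let $X_0$ be the component of $e$ in $X$. It is a Cayley graph of the free group $\langle\Sigma\rangle$. Let $\Gamma$ be the Cartesian product of $X_0$ with the complete graph on $68$ vertices. It is a Cayley graph of $\langle\Sigma\rangle\times\Z/68\Z$ of degree $82+67=149$, so a majority consists of at least $75=8+67$ neighbors.

\subsection{Erosion and instability}
\begin{proof}[Proof of Theorem~\ref{thm:majority}]
Let $\Phi$ be the majority rule on $\Gamma$, let $B_0$ be finite, and let $B_n=\Phi^n(B_0)$. We use the energy argument of Goles and Olivos \cite{GO80}. Write $b_n$ for the indicator of the finite set $B_n$, and put
\[
\mathcal E_n=\sum_x\sum_{y\sim x}|b_n(x)-b_{n+1}(y)|<\infty .
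\]
By symmetry of adjacency, $\mathcal E_{n+1}=\sum_x\sum_{y\sim x}|b_{n+2}(x)-b_{n+1}(y)|$. The degree is odd, so $b_{n+2}(x)$ is the unique $b\in\{0,1\}$ that minimizes $\sum_{y\sim x}|b-b_{n+1}(y)|$. Hence $\mathcal E_{n+1}\le\mathcal E_n-|B_n\triangle B_{n+2}|$, and $B_{n+2}=B_n$ for all large $n$.

For such $n$, each vertex of $B_n\cup B_{n+1}$ has at least $75$ neighbors in this set. At most $67$ of them lie in its own fiber. The projection of the set to $X_0$ is therefore finite and gives each of its vertices at least $8$ neighbors. It is empty by Lemma~\ref{lem:X}. Thus $\Phi$ is an eroder.

Every vertex of $X_0$ lies in a copy of $H$, and that copy is contained in $X_0$. Fix a copy. For $g\in\F_2$, let $D_g$ be the set of $9\cdot68=612$ vertices of $\Gamma$ lying over the block of $g$. Put
\[
Y_n=\{g:D_g\subset A_n\},\qquad E_n'=\{g:D_g\subset E_n\}.
\]
For $\sigma\in S$, each vertex of $D_g$ has at least $75$ neighbors in $D_g\cup D_{g\sigma}$. So \eqref{eq:Y} holds. The sets $D_g$ are disjoint, and Lemma~\ref{lem:paths} with $p=\eps^{612}$ completes the proof.
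\end{proof}

\section{Proof of Theorem \ref{thm:tree}: induction on time}

\subsection{The local criterion}
Suppose that (3) fails. By isotropy, $v\in\Phi(\Ball(z,r))$ whenever $\dist(v,z)=r$. Fix a vertex $o$ and let $v\in\Ball(o,2r)$. Let $z$ be at distance $r$ from $v$ on a ray from $v$ through $o$. Then $\dist(z,o)\le r$, so $\Ball(z,r)\subset\Ball(o,2r)$. Hence $\Ball(o,2r)\subset\Phi(\Ball(o,2r))$. This ball is never erased, and almost surely some $E_n$ contains it. Thus (1) and (2) both fail.

From now on assume (3).

\begin{lem}\label{lem:away}
If $v\in\Phi(A)$ and $z$ is any vertex, then some $w\in A\cap\Ball(v,r)$ satisfies $\dist(w,z)\ge\dist(v,z)+1$.
\end{lem}
\begin{proof}
Let $z'$ be at distance $r$ from $v$ on a ray from $v$ through $z$. By (3) and monotonicity, some $w\in A\cap\Ball(v,r)$ has $\dist(w,z')\ge r+1$. If $\dist(v,z)\le r$, then
\[
\dist(w,z)\ge r+1-\dist(z,z')=\dist(v,z)+1 .
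\]
If $\dist(v,z)>r$, then the path from $w$ to $z$ passes through $z'$, so
\[
\dist(w,z)\ge r+1+\dist(z',z)=\dist(v,z)+1 .\qedhere
\]
\end{proof}

By Lemma~\ref{lem:away}, the greatest distance from a fixed vertex to an occupied site decreases at each step. This proves (1).

\subsection{The contour bound}
We prove (2) by Toom's contour argument \cite{To80}, in the cluster form of \cite{BS88,Ga21}. The distance between two points takes the place of the linear functionals used there.

Suppose that $o\in A_N$. Call $(v,n)$ a \textbf{point} if $v\in A_n$, and a fault if $v\in E_n$. A fault has no parents. The \textbf{parents} of any other point $(v,n)$ are the points $(w,n-1)$ with $\dist(v,w)\le r$. There is at least one, by Lemma~\ref{lem:away}. From now on we keep only those points which can be reached from $(o,N)$ by passing to parents.

The \textbf{sources} of a point are the faults which can be reached from it in this way, and a fault is its own source. Two points with the same time are \textbf{linked} if they share a source. A \textbf{cluster} is a class of the equivalence relation generated by linking, and its sources are those of its points. Different clusters with the same time have disjoint sets of sources. Each fault forms a cluster by itself.

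The distance between two points is the distance between their vertices. A \textbf{walk} is a sequence in $\mathbb T_d\times\Z$ in which each step moves the vertex by at most $2r$ and the time by at most $1$.

\begin{lem}\label{lem:walk}
Let $p,q$ belong to a cluster $K$. For some $m\ge1$, there is a walk from $p$ to $q$ which visits at least $m$ distinct sources of $K$, and whose number of steps $\ell$ satisfies
\[
\ell+\dist(p,q)\le(2r+1)(m-1).
\]
\end{lem}
\begin{proof}
We use induction on the time $n$ of $K$. If $K$ is a single fault, take $\ell=0$ and $m=1$. This covers $n=1$. Otherwise no point of $K$ is a fault. Let $\mathcal K$ be the set of clusters that contain a parent of a point of $K$.

Every point of a cluster in $\mathcal K$ is a parent of a point of $K$. Indeed, let $x'$ be a parent of $x\in K$, and let $y'$ be linked to $x'$. Since $y'$ was kept, it is a parent of some kept point $y$. Then $y$ is linked to $x$, so $y\in K$. In particular, the sources of the clusters in $\mathcal K$ are sources of $K$.

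Join two clusters in $\mathcal K$ if they contain parents of a common point of $K$. The resulting graph is connected, because two linked points of $K$ have parents that share a source.

By Lemma~\ref{lem:away}, $p$ has a parent $p'$ with $\dist(p',q)\ge\dist(p,q)+1$. By the same lemma, $q$ has a parent $q'$ with $\dist(p',q')\ge\dist(p,q)+2$. Take a simple path $K_1,\ldots,K_k$ in $\mathcal K$ from the cluster of $p'$ to that of $q'$. There are $p_i,q_i\in K_i$ with $p_1=p'$, $q_k=q'$ and $\dist(q_i,p_{i+1})\le2r$ for $i<k$. By the triangle inequality,
\begin{equation}\label{eq:span}
\dist(p,q)+2\le\sum_{i=1}^k\dist(p_i,q_i)+2r(k-1).
\end{equation}

The induction hypothesis gives a walk from $p_i$ to $q_i$ with parameters $\ell_i,m_i$. Concatenate these walks using the steps $p\to p_1$, $q_i\to p_{i+1}$ and $q_k\to q$. The result has $\ell=2+(k-1)+\sum_i\ell_i$ steps. It visits at least $m=\sum_im_i$ distinct sources of $K$, because the $K_i$ are distinct. By \eqref{eq:span},
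\[
\ell+\dist(p,q)\le(2r+1)(k-1)+\sum_{i=1}^k\big(\ell_i+\dist(p_i,q_i)\big)\le(2r+1)(m-1).\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:tree}]
Apply Lemma~\ref{lem:walk} with $p=q=(o,N)$, and pad the walk with steps that stay in place. If $o\in A_N$, then for some $m\ge1$ there is a walk from $(o,N)$ with exactly $L_m=(2r+1)(m-1)$ steps that visits $m$ distinct faults. Let $b=|\Ball(o,2r)|$. There are $(3b)^{L_m}$ walks with $L_m$ steps from $(o,N)$. On each of them there are at most $2^{L_m+1}$ ways to select $m$ distinct space-time sites, and these are all faults with probability at most $\eps^m$. Therefore
\[
\P(o\in A_N)\le2\eps\sum_{m\ge1}\big((6b)^{2r+1}\eps\big)^{m-1}\le4\eps
\]
whenever $\eps\le\frac12(6b)^{-(2r+1)}$.
\end{proof}

\section{Proof ingredients of Theorem \ref{thm:main}}\label{sec:ingredients}
It remains to prove Lemmas~\ref{lem:pair} and~\ref{lem:trichotomy}. Both are variations on known facts. The first is close to the theorem of Darnel, Glass and Rhemtulla \cite{DGR89} that a left-orderable group is abelian if all its left orders are two-sided. The second uses a finite generation argument going back to Milnor \cite{Mi68}; see also \cite{Ch80,KR95}.

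\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Left orders on a group $L$ correspond to positive cones, that is, to sets $P$ with $PP\subset P$ and $L=P\sqcup\{e\}\sqcup P^{-1}$. Let $L$ be non-abelian and left-orderable. We claim that some subgroup of $L$ has a positive cone which is not invariant under conjugation in that subgroup.

Suppose not, and fix a left order $<$ on $L$. It is then preserved by conjugation. Fix $x\in L$, let $Z$ be its centralizer, and let $P_0=\{g:gxg^{-1}>x\}$. Then $L=P_0\sqcup Z\sqcup P_0^{-1}$, and the sets $P_0P_0$, $ZP_0$ and $P_0Z$ are contained in $P_0$. Hence
\[
P_0\cup\{g\in Z:g>e\}\quad\text{and}\quad P_0\cup\{g\in Z:g<e\}
\]
are positive cones. Both are invariant under conjugation, and therefore so is their symmetric difference $Z\setminus\{e\}$. Thus $Z$ is normal, and $x$ commutes with all its conjugates. This holds for every $x\in L$.

Choose $x,y$ with $z=x^{-1}y^{-1}xy\ne e$. Since $z=x^{-1}(y^{-1}xy)=(x^{-1}y^{-1}x)y$, the element $z$ commutes with both $x$ and $y$. So each element of $\langle x,y\rangle$ has the form $y^ax^bz^c$. If such a product equals $e$, then taking commutators with $x$ and with $y$ gives $z^a=z^b=e$. As $z$ has infinite order, $a=b=c=0$.

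It follows that $\langle x,y\rangle=\langle x,z\rangle\rtimes\langle y\rangle$ with $\langle x,z\rangle\cong\Z^2$. Order this $\Z^2$ so that $x>e>xz$. Declare $y^aw$, with $w\in\langle x,z\rangle$, to be positive if $a>0$, or if $a=0$ and $w>e$. This positive cone contains $x$ but not $y^{-1}xy=xz$. The contradiction proves the claim.

We now have a left-ordered subgroup and elements $s,t$ in it with $t>e$ and $s^{-1}t^{-1}s>e$. In particular $s\ne e$. If $s>e$, we are done. If $s<e$, the pair $(s^{-1},s^{-1}t^{-1}s)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trichotomy}]
Let $G$ be finitely generated and elementary amenable, and suppose that none of the three hypotheses holds. We show that $[G,G]$ is finite.

Call a group \textbf{restrained} if, for all its elements $s,t$, the conjugates $s_k=t^kst^{-k}$ with $k\in\Z$ generate a finitely generated subgroup. This property passes to subgroups and quotients. We first check that $G$ is restrained. The subgroup $K=\langle s_k:k\le0\rangle$ satisfies $t^{-1}Kt\subset K$, and equality holds because the hypothesis of Lemma~\ref{lem:compress} fails. So $s_0\in\langle s_{-m},\ldots,s_{-1}\rangle$ for some $m$. Replacing $t$ by $t^{-1}$ and increasing $m$, we also get $s_0\in\langle s_1,\ldots,s_m\rangle$. Conjugating by powers of $t$ and using induction, we see that every $s_k$ lies in $\langle s_{-m},\ldots,s_m\rangle$.

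Next we show that every finitely generated restrained elementary amenable group $L$ is virtually polycyclic. By Chou \cite{Ch80}, the elementary amenable groups form the union of classes $EG_\alpha$ indexed by ordinals. The class $EG_0$ consists of the finite groups and the abelian groups. A group in $EG_{\alpha+1}$ is an extension or a directed union of groups in $EG_\alpha$. At limit ordinals one takes the union of the earlier classes.

We use induction on $\alpha$. The cases of $\alpha=0$ and of limit ordinals are immediate. A finitely generated directed union equals one of its terms. So suppose that $N$ is normal in $L$ and that $N,L/N\in EG_\alpha$. By induction $L/N$ is virtually polycyclic. Hence there is a series
\[
L=L_0\trianglerighteq L_1\trianglerighteq\cdots\trianglerighteq L_k=N
\]
whose factors are finite or infinite cyclic.

If $L_i$ is finitely generated, then so is $L_{i+1}$. This is clear when the factor is finite. When it is infinite cyclic, $L_i$ is generated by one element $t$ together with finitely many elements of $L_{i+1}$. The conjugates of the latter by powers of $t$ generate $L_{i+1}$, which is then finitely generated because $L$ is restrained. Thus $N$ is finitely generated, and it is virtually polycyclic by induction. Virtually polycyclic groups are closed under extensions \cite[Chapter 1]{Se83}, so $L$ is virtually polycyclic.

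In particular $G$ is virtually polycyclic. It therefore has a normal subgroup $N$ of finite index with a subnormal series whose factors are all infinite cyclic \cite[Chapter 1]{Se83}. Ordering lexicographically along this series shows that $N$ is left-orderable. Since the hypothesis of Lemma~\ref{lem:order} fails, $N$ is abelian, and so $N\cong\Z^d$. Since the hypothesis of Lemma~\ref{lem:crystal} fails, $N$ is central. By Schur's theorem, a group whose center has finite index has a finite commutator subgroup.
\end{proof}

\end{document}
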